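\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=25mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mac}[1]{^{\langle #1 \rangle}}

\title{On the multiplicities of Cohen--Macaulay rings\\
with cyclotomic $h$-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $h$-polynomial of a standard graded complete intersection
is a product of cyclotomic polynomials.
Higashitani and Yanagida asked for which multiplicities
a Cohen--Macaulay ring can have a cyclotomic $h$-polynomial
that is not that of a complete intersection,
and answered this for multiples of $8$.
We answer it for every multiplicity with at least five
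or at most two prime factors,
and for almost every multiplicity with three or with four prime factors.
In particular, every integer with at least six prime factors occurs,
and six is best possible.
\end{abstract}

\section{Introduction}

Let $R = \bigoplus_{n \ge 0} R_n$ be a standard graded algebra over a field $\Bbbk$.
Its \emph{$h$-polynomial} $h_R$ is defined by
\begin{align}
 \sum_{n=0}^\infty (\dim_\Bbbk R_n) \, t^n = \frac{h_R(t)}{(1-t)^{\dim R}},
\end{align}
and the positive integer $h_R(1)$ is the \emph{multiplicity} of $R$.
Put
\begin{align}
 \Psi_k(t) = 1 + t + \cdots + t^{k-1}.
\end{align}
The $h$-polynomials of complete intersections are exactly
the products of polynomials $\Psi_k$,
and such products are said to be of \emph{type CI}.
More generally, we call a polynomial \emph{cyclotomic}
if it is a product of cyclotomic polynomials $\Phi_k$ with $k \ge 2$.

In some classes of rings,
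a cyclotomic $h$-polynomial forces the ring to be a complete intersection.
Borz\`i and D'Al\`i \cite{BD} proved this for Koszul algebras,
and the analogous statement for numerical semigroups
is a conjecture of Ciolan, Garc\'ia-S\'anchez and Moree \cite{CGM}.
For arbitrary standard graded algebras,
Higashitani and Ueyama \cite{HU} showed that
a cyclotomic $h$-polynomial not of type CI exists in multiplicity $m$
precisely when $m$ is composite and $m \ge 8$.

The Cohen--Macaulay case is more delicate.
Call a positive integer $m$ \emph{realizable}
if there is a standard graded Cohen--Macaulay algebra of multiplicity $m$
whose $h$-polynomial is cyclotomic and not of type CI.
Higashitani and Yanagida \cite[Question 1.1]{HY} asked
which integers are realizable, and proved the following.

\begin{theorem}[{\cite[Theorem 1.3]{HY}}] \label{th:HY}
The integer $8k$ is realizable if and only if
\begin{align*}
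 k \notin \{1,2,3,6\}
 \cup \{ p \mid p \ge 7 \text{ is prime} \}
 \cup \{ 3p \mid p \ge 17 \text{ is prime} \}.
\end{align*}
\end{theorem}

They also obtain partial results on other even multiplicities,
find the smallest odd realizable integer,
and reduce non-realizability of $ap$, for fixed $a$ and all primes $p>a$,
to a finite computation.

We show that the answer is governed mainly by the number $\Omega(m)$
of prime factors of $m$, counted with multiplicity.
Our main theorem says that when $\Omega(m) \ge 5$,
there are no exceptions beyond those in Theorem \ref{th:HY}:

\begin{theorem} \label{th:main}
An integer $m$ with $\Omega(m) \ge 5$ is realizable
if and only if it is neither $48$ nor of the form $24p$ with $p \ge 17$ prime.
In particular, every $m$ with $\Omega(m) \ge 6$ is realizable.
\end{theorem}

All the new examples in Theorem \ref{th:main} belong to the single family
\begin{align} \label{eq:family}
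 f(t) = \Psi_a(t^{d+1}) \, \Psi_b(t) \, \Psi_c(t) \, \Psi_d(t) \, \Psi_e(t),
 \qquad 2 \le a \le b \le c \le d \le e, \quad c \ge 3.
\end{align}
Some small members appear in Table \ref{tb:examples}.
Dilated factors such as $1+t^4$ and $1+t^5$
are already used in the examples of \cite{HY}.

\begin{table}[t]
\begin{align*}
\begin{array}{ccl}
\toprule
\text{Multiplicity} & (a,b,c,d,e) & \text{Coefficients of } f \\
\midrule
108 & (2,2,3,3,3) & (1,4,9,13,14,13,13,14,13,9,4,1) \\
162 & (2,3,3,3,3) & (1,4,10,16,20,20,20,20,20,16,10,4,1) \\
180 & (2,2,3,3,5) & (1,4,9,14,18,21,23,23,21,18,14,9,4,1) \\
243 & (3,3,3,3,3) & (1,4,10,16,20,20,20,20,21,20,20,20,20,16,10,4,1) \\
\bottomrule
\end{array}
\end{align*}
\caption{Some members of the family \eqref{eq:family}}
\label{tb:examples}
\end{table}

A second construction shows that four prime factors usually suffice:

\begin{theorem} \label{th:four}
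Let $p_1 \le p_2 \le p_3 \le p_4$ be primes
with $p_2 > 2p_1$ and $p_3 > 2 p_1 p_2$.
Then $p_1 p_2 p_3 p_4$ is realizable.
\end{theorem}

In the opposite direction,
two prime factors never suffice, and three usually do not:

\begin{theorem} \label{th:few}
No integer $m$ with $\Omega(m) \le 2$ is realizable.
If $p$, $q$ and $r$ are primes with $q > p^2$ and $r > 4pq$,
then $pqr$ is not realizable.
\end{theorem}

Together, these theorems determine how rare the exceptions are:

\begin{corollary} \label{cr:count}
Fix $r \ge 1$.
Among the integers $m \le x$ with $\Omega(m) = r$,
the proportion of realizable ones tends, as $x \to \infty$,
to $0$ if $r \le 3$ and to $1$ if $r \ge 4$.
The number of non-realizable integers up to $x$ has order of magnitude
$x (\log \log x)^2 / \log x$.
\end{corollary}

We do not obtain a complete classification.
Our results do not decide the integers with three or four prime factors
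that fail the size conditions in Theorems \ref{th:four} and \ref{th:few}.

\section{Proof of Theorem \ref{th:main}}

The coefficient of $t^n$ in a power series $f$ is denoted by $f_n$,
with $f_n = 0$ for $n<0$.
Given $i \ge 1$, every positive integer $x$ has a unique \emph{$i$-expansion}
\begin{align}
 x = \sum_{j=l}^{i} \binom{k_j}{j},
 \qquad k_i > \cdots > k_l \ge l \ge 1.
\end{align}
We put
\begin{align}
 x\mac{i} = \sum_{j=l}^{i} \binom{k_j+1}{j+1},
 \qquad
 x^- = \sum_{j=l}^{i} \binom{k_j-1}{j-1},
\end{align}
and $0\mac{i} = 0^- = 0$.
Integers compare as their $i$-expansions do in the lexicographic order.
The following consequences are standard:
$x\mac{i}$ is strictly increasing in $x$,
and both $x\mac{i} - x$ and $x^-$ are non-decreasing in $x$.

Let $f$ be a power series with non-negative integer coefficients and $f_0 = 1$.
For $n \ge 2$, we say that $f$ is \emph{admissible at $n$} if
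\begin{align}
 f_n \le f_{n-1}\mac{n-1}.
\end{align}
Macaulay's theorem \cite[Theorem 4.2.10]{BH} states that
$f$ is the Hilbert series of a standard graded algebra
if and only if it is admissible at every $n \ge 2$.
By Artinian reduction, the same condition characterizes
the polynomials that are $h$-polynomials of Cohen--Macaulay algebras.
Throughout the paper, we write
\begin{align}
 \delta_n = f_n - f_{n-1}.
\end{align}

\begin{lemma} \label{lm:macaulay}
Let $n \ge 2$.
\begin{enumerate}
\item[(1)]
If $\delta_n \le 0$, then $f$ is admissible at $n$.
\item[(2)]
If $0 < \delta_n \le n+1$, then $f$ is admissible at $n$ if and only if
\begin{align} \label{eq:threshold}
 f_n \ge (n+1) \delta_n - \binom{\delta_n}{2}.
\end{align}
\item[(3)]
Suppose that $n \ge 3$ and $f$ is admissible at $n-1$.
If $\delta_n \le \delta_{n-1}$, or if $n < \delta_n \le \delta_{n-1} + 1$,
then $f$ is admissible at $n$.
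\end{enumerate}
\end{lemma}

The sufficiency in (2) is also used in \cite[Section 2]{HY}, for $\delta_n<n$.

\begin{proof}
Set $\partial(x) = x\mac{n-1} - x \ge 0$.
Admissibility at $n$ means $\delta_n \le \partial(f_{n-1})$, which gives (1).

For $1 \le \delta \le n+1$, put $x_\delta = n \delta - \binom{\delta}{2}$.
If $\delta \le n-1$, then the $(n-1)$-expansion of $x_\delta$ is
$\sum_{j=n-\delta}^{n-1} \binom{j+1}{j}$.
That of $x_\delta - 1$ is obtained by replacing the term with $j = n-\delta$
by $\sum_{j=1}^{n-\delta} \binom{j}{j}$.
Thus $\partial(x_\delta) = \delta$ and $\partial(x_\delta - 1) = \delta - 1$.
If $\delta \in \{n, n+1\}$, then $x_\delta = \binom{n+1}{n-1} = x_{n-1}+1$,
so that $\partial(x_\delta) = n+1$ and $\partial(x_\delta - 1) = n-1$.
In all cases, $\partial(x) \ge \delta$ is equivalent to $x \ge x_\delta$.
This gives (2).

For (3), we may assume $y := f_{n-1} > 0$ by (1).
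Let $y = \sum_j \binom{k_j}{j}$ be the $(n-1)$-expansion.
Admissibility at $n-1$ yields
$y^- \le \bigl( f_{n-2}\mac{n-2} \bigr)^- = f_{n-2}$,
and hence
\begin{align} \label{eq:shadow}
 \delta_{n-1} \le y - y^- = \sum_j \binom{k_j-1}{j}.
\end{align}
Therefore
\begin{align}
 \partial(y) = \sum_j \binom{k_j}{j+1}
 \ge \delta_{n-1} + \sum_j \binom{k_j-1}{j+1}.
\end{align}
This settles the case $\delta_n \le \delta_{n-1}$.
In the other case we have $\delta_{n-1} \ge n$.
The sum in \eqref{eq:shadow} has at most $n-1$ terms,
so $k_j \ge j+2$ for some $j$,
and $\partial(y) \ge \delta_{n-1} + 1$.
\end{proof}

\begin{lemma} \label{lm:CI}
A finite product $\prod_{k \ge 2} \Psi_k^{n_k}$ with $n_k \in \mathbb{Z}$
is of type CI only if $n_k \ge 0$ for all $k$.
\end{lemma}

\begin{proof}
The polynomial $\Phi_k$ divides $\Psi_k$, and divides no $\Psi_l$ with $l < k$.
Hence the $\Psi_k$ with $k \ge 2$ are multiplicatively independent.
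\end{proof}

For the rest of this section, let $f$ be as in \eqref{eq:family}, and set
\begin{align}
 s = d+1, \qquad L = as - 1, \qquad M = bc, \qquad \beta = b+c-2.
\end{align}
Note that $\beta < L$.
We write $f = C \Psi_e$, where
\begin{align}
 C = BG, \qquad B = \Psi_b \Psi_c, \qquad
 G = \Psi_a(t^s) \Psi_d
 = \sum_{\substack{0 \le k \le L \\ k \not\equiv -1 \bmod s}} t^k.
\end{align}
The polynomial $B$ is palindromic of degree $\beta$,
with $B(1) = M$, $B_0 = B_\beta = 1$, and $B_k \ge 2$ for $0 < k < \beta$.
The degree of $C$ is $L+\beta-1$.
Put
\begin{align}
 \gamma_n = C_n - C_{n-1},
 \qquad
 z_n = \sum_{k \equiv n+1 \bmod s} B_k.
\end{align}
Then $z_n$ has period $s$, and
\begin{align}
 \delta_n = C_n - C_{n-e},
 \qquad
 \delta_n - \delta_{n-1} = \gamma_n - \gamma_{n-e}.
\end{align}

\begin{lemma} \label{lm:C}
The following hold.
\begin{enumerate}
\item[(1)]
$0 \le z_n \le b$ and $|z_n - z_{n-1}| \le 1$ for all $n$.
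\item[(2)]
$C_n = M - z_n$ for $\beta \le n \le L$.
\item[(3)]
$\gamma_n \ge 1$ for $0 \le n < \beta$, and $\gamma_n \ge -1$ for $n \le L$.
\item[(4)]
$\gamma_n \le 1$ for $n > \beta$, and $\gamma_n \le 0$ for $n \ge L$.
Moreover, $\gamma_n \le -1$ for $L < n < L+\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $c < s$, each of the $b$ summands of $B = \sum_{i=0}^{b-1} t^i \Psi_c$
has at most one exponent in any residue class modulo $s$.
Hence $z_n \le b$.
For the same reason, the identity
\begin{align} \label{eq:dB}
 (1-t) B = \Psi_b - t^c \Psi_b
\end{align}
shows that any sum of coefficients of $(1-t)B$
over distinct exponents in one residue class lies in $\{-1,0,1\}$.
This proves (1).
If $\beta \le n \le L$, then $0 \le n-k \le L$ whenever $B_k \ne 0$,
and (2) follows from the description of $G$.

Since $G = \Psi_L - \sum_{j=1}^{a-1} t^{js-1}$, we have
\begin{align}
 \gamma_n = B_n - B_{n-L} - \epsilon_n,
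 \qquad
 \epsilon_n = \sum_{j=1}^{a-1} (B_{n+1-js} - B_{n-js}).
\end{align}
Here $\epsilon_0 = 0$, and $|\epsilon_n| \le 1$ by \eqref{eq:dB}.
We also have $\gamma_L = z_{L-1} - z_L \ge -1$,
and $\gamma_n = 0$ for $n > L+\beta$.
Now (3) and (4) follow from the bounds on the coefficients of $B$.
\end{proof}

The main step towards Theorem \ref{th:main} is the following.

\begin{proposition} \label{pr:five}
The polynomial \eqref{eq:family} is admissible at every $n \ge 2$.
\end{proposition}

\begin{proof}
We have
\begin{align}
 (1-t)^4 f \equiv (1-t^b)(1-t^e)(1 - t^c - t^d + t^{d+1}) \mod t^{c+d}.
\end{align}
Hence $f$ agrees in degrees less than $c+d$ with the Hilbert series of
\begin{align}
 \Bbbk[X,Y,Z,W] \big/ \bigl( X^c, \ X^{c-1} Y^{d-c+1}, \ Z^b, \ W^e \bigr),
\end{align}
and is admissible there.

We continue by induction on $n \ge c+d > \beta$.
By Lemma \ref{lm:macaulay} (1) and (3), we may assume
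\begin{align} \label{eq:ascent}
 \delta_n > 0 \qquad \text{and} \qquad \gamma_n > \gamma_{n-e}.
\end{align}
In particular $C_n > 0$, so that $n < L+\beta$.

Suppose first that $n < e$.
Then $\gamma_{n-e} = 0$, and Lemma \ref{lm:C} (4) gives $\gamma_n = 1$ and $n < L$.
Thus $\delta_n = \delta_{n-1} + 1 = M - z$, where $z = z_n$.
By Lemma \ref{lm:macaulay} (3), we may assume $n \ge M-z$.
Exactly $a-1$ exponents in $[0,L-1]$ are missing from $G$, so
\begin{align}
 f_n \ge \sum_{k=0}^\beta B_k \bigl( n+1-k-(a-1) \bigr)
 = M \Bigl( n+1 - \frac{\beta}{2} - (a-1) \Bigr).
\end{align}
It follows that
\begin{align*}
 f_n - (n+1) \delta_n + \binom{\delta_n}{2}
 &\ge z(M-z+1) + \binom{M-z}{2} - M \Bigl( \frac{\beta}{2} + a-1 \Bigr) \\
 &= \frac{M \bigl( (b-1)(c-1) - 2(a-1) \bigr) - z(z-3)}{2} \\
 &\ge \frac{M(b-1)(c-3) - z(c-3)}{2} \ge 0,
\end{align*}
where we used $a \le b$, $0 \le z \le b \le c$ and $c \ge 3$.
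So Lemma \ref{lm:macaulay} (2) applies.

Suppose next that $k := n-e \ge 0$.
By \eqref{eq:ascent} and Lemma \ref{lm:C} (4), we have $\gamma_k \le 0$,
so $k \ge \beta$ by Lemma \ref{lm:C} (3).
The coefficients of $C$ are non-increasing from degree $L$ on,
while $C_n > C_k$. Hence $k < L$.
Therefore $\gamma_n > \gamma_k \ge -1$, which forces $n \le L$.
We conclude that
\begin{align}
 \delta_n = z_k - z_n \le b \le n,
 \qquad n+1 \le as.
\end{align}
By Lemma \ref{lm:macaulay} (2), it suffices to show $f_n \ge as \delta_n$.

We have $f_n = \sum_{l=0}^\beta B_l W_l$,
where $W_l$ is the number of exponents of $G$ in the interval $[k-l+1, n-l]$.
This interval consists of $e$ consecutive integers in $[0,L]$.
If $e \ge s+2$, then $W_l \ge s$, so
\begin{align}
 f_n \ge bcs \ge as \delta_n.
\end{align}
Otherwise $|e-s| \le 1$.
Then $\delta_n = 1$ by periodicity and Lemma \ref{lm:C} (1), and $W_l \ge d-1$.
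Hence
\begin{align}
 f_n \ge bc(d-1) \ge 3a(d-1) \ge as.
\end{align}
This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $m = 8k$, then $\Omega(k) \ge 2$,
and the assertion is contained in Theorem \ref{th:HY}.
Otherwise write $m = p_1 \cdots p_r$ with primes $p_1 \le \cdots \le p_r$,
so that $r \ge 5$ and $p_3 \ge 3$. Take
\begin{align}
 (a,b,c,d,e) = (p_1, p_2, p_3, p_4, p_5 \cdots p_r).
\end{align}
The polynomial
\begin{align}
 f = \frac{\Psi_{as} \Psi_b \Psi_c \Psi_d \Psi_e}{\Psi_s}
\end{align}
is cyclotomic and satisfies $f(1) = m$.
It is the $h$-polynomial of a Cohen--Macaulay algebra by Proposition \ref{pr:five}.
The even number $s = d+1$ exceeds $b$, $c$ and $d$,
and differs from $as$ and from the odd number $e$.
So $f$ is not of type CI by Lemma \ref{lm:CI}.
\end{proof}

\section{Proof of Theorem \ref{th:four}}

In this section we change notation, and put
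\begin{align}
 (a,b,c,d) = (p_1,p_2,p_3,p_4), \qquad b = 2s+1, \qquad M = ab.
\end{align}
The hypotheses give $2 \le a \le s$ and $2M < c \le d$.
Define cyclotomic polynomials
\begin{align}
 A = \frac{1+t^{(2a-1)s}}{1+t^s} = \sum_{j=0}^{2a-2} (-t^s)^j,
 \qquad
 C = \Psi_a \Psi_b A,
 \qquad
 f = C \Psi_c \Psi_d.
\end{align}
Then $C$ is palindromic of degree $M-1$, with $C(1) = M$.
We compare $f$ with the last of the power series
\begin{align}
 \Gamma = \frac{\Psi_b A}{1-t},
 \qquad
 D = \frac{C}{1-t} = \Psi_a \Gamma,
 \qquad
 F = \frac{C}{(1-t)^2}.
\end{align}
Since $\Psi_b = \Psi_s (1+t^s) + t^{2s}$, we have
\begin{align} \label{eq:bA}
 \Psi_b A = \Psi_s \bigl( 1+t^{(2a-1)s} \bigr) + t^{2s} A.
\end{align}
Taking partial sums gives
\begin{align} \label{eq:Gamma}
 \Gamma_n =
 \begin{cases}
  n+1 & 0 \le n < s, \\
  s & s \le n < (2a-1)s \text{ and } \lfloor n/s \rfloor \text{ is odd}, \\
  s+1 & s \le n < (2a-1)s \text{ and } \lfloor n/s \rfloor \text{ is even}, \\
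  \min \{ b, \, n+1-(2a-2)s \} & n \ge (2a-1)s.
 \end{cases}
\end{align}
In particular $0 \le \Gamma_n \le b$, and $\Gamma_k \le 2 \Gamma_n$ for $k \le n$.
It follows that
\begin{align} \label{eq:Dbound}
 0 \le D_n \le M,
 \qquad
 F_n \le 2(n+1) D_n
 \qquad \text{for all } n \ge 0.
\end{align}
We also have $D_n = M$ for $n \ge M-1$.
Hence the coefficients $D_n - D_{n-c}$ of $C \Psi_c$ are non-negative,
and so are those of $f$.

\begin{lemma} \label{lm:F}
We have $D_n \le n+1$ for $n \ge M/2-1$. Moreover,
\begin{align}
 F_n &\ge \binom{n+2}{2} && \text{for } 0 \le n \le M-1, \\
 F_n &= (n+1) M - \binom{M}{2} && \text{for } n \ge M-1.
\end{align}
\end{lemma}

\begin{proof}
Put $\eta_n = D_n - (n+1)$.
We first show that $\eta_n \ge 0$ for $0 \le n \le M/2-1$.
By \eqref{eq:Gamma}, the number $D_n$ is at least
the sum of the coefficients of $\Psi_a \Psi_s$ up to degree $n$,
and hence at least $\min \{ n+1, as \}$.
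This leaves $n = as+j$ with $0 \le j \le a/2-1$.
Among the indices $k$ in
$D_n = \sum_{k=n-a+1}^n \Gamma_k$,
there are $j+1$ with $\lfloor k/s \rfloor = a$,
and $a-1-j \ge j+1$ with $\lfloor k/s \rfloor = a-1$.
One of $a$ and $a-1$ is even, so $D_n \ge as+j+1$, as required.

Since $C$ is palindromic, we have $\eta_{M-2-n} = -\eta_n$ for $0 \le n \le M-2$.
Thus $\eta_n \le 0$ for $M/2-1 \le n \le M-2$,
and the partial sums $\eta_0 + \cdots + \eta_n$
are non-negative for $n \le M-2$ and vanish for $n = M-2$.
Together with $D_n = M$ for $n \ge M-1$, this gives all the assertions.
\end{proof}

\begin{proposition} \label{pr:four}
The polynomial $f$ is admissible at every $n \ge 2$.
\end{proposition}

\begin{proof}
We argue by induction on $n$, and may assume $\delta_n > 0$.

Suppose first that $n < c$, so that $f_n = F_n$ and $\delta_n = D_n$.
By \eqref{eq:bA}, the series $F$ agrees in degrees less than $2s$
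with the Hilbert series $\Psi_a \Psi_s/(1-t)^2$ of a complete intersection.
So we may assume $n \ge 2s$.
If $\delta_n \le n+1$, then \eqref{eq:threshold} holds by Lemma \ref{lm:F}.
Indeed, its right hand side is at most $\binom{n+2}{2}$,
and equals $F_n$ when $n \ge M-1$.
If $\delta_n > n+1$, then $n < M/2-1 < (2a-1)s$ by Lemma \ref{lm:F}.
Since $n-a \ge s$, formula \eqref{eq:Gamma} gives
\begin{align}
 \delta_n - \delta_{n-1} = \Gamma_n - \Gamma_{n-a} \le 1,
\end{align}
and Lemma \ref{lm:macaulay} (3) applies.

Suppose next that $k := n-c \ge 0$, and put $l = n-d \le k$.
Since $\delta_n > 0$, the coefficient of $t^n$ in $C \Psi_c$ is positive,
so $k \le M-2$. In particular $n < c+d$, and
\begin{align}
 f_n = F_n - F_k - F_l,
 \qquad
 \delta_n = M - J,
 \qquad
 J := D_k + D_l \ge 0.
\end{align}
By Lemma \ref{lm:F} and \eqref{eq:Dbound}, we obtain
\begin{align*}
 f_n - (n+1) \delta_n + \binom{\delta_n}{2}
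 &= (n+1) J - \binom{M}{2} + \binom{M-J}{2} - F_k - F_l \\
 &\ge J \bigl( n+1 - M - 2(k+1) \bigr) \\
 &= J (c-M-k-1) \ge 0.
\end{align*}
Since $\delta_n \le M < n$, Lemma \ref{lm:macaulay} (2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:four}]
By Proposition \ref{pr:four}, the cyclotomic polynomial $f$
is the $h$-polynomial of a Cohen--Macaulay algebra of multiplicity $abcd$.
We have
\begin{align}
 f = \frac{\Psi_a \Psi_b \Psi_c \Psi_d \Psi_s \Psi_{(4a-2)s}}
 {\Psi_{2s} \Psi_{(2a-1)s}}.
\end{align}
No index in the numerator equals $2s$,
so $f$ is not of type CI by Lemma \ref{lm:CI}.
\end{proof}

\section{Proof of Theorem \ref{th:few}}

Let $f$ be a cyclotomic $h$-polynomial of a Cohen--Macaulay algebra,
and put $m = f(1)$ and $\rho = \deg f$.
Then $f$ is palindromic and $f_0, \ldots, f_\rho$ are positive, so
\begin{align} \label{eq:deg}
 \rho \le m-1.
\end{align}
For $k \ge 2$, one has $\Phi_k(1) = p$ if $k$ is a power of a prime $p$,
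and $\Phi_k(1) = 1$ otherwise.
Thus each prime factor $p$ of $m$, counted with multiplicity,
comes from a factor $\Phi_{p^i}$ of $f$.
If $\Phi_p$ divides $f$, then the coefficients of $f$
in each residue class modulo $p$ sum to $m/p$.

The next lemma adapts the argument of \cite[Section 3]{HY}.
We include a proof, since we also need the case $m = q^2$.

\begin{lemma} \label{lm:plateau}
Let $q$ be a prime such that $\Phi_q$ divides $f$ and $m \le q^2$.
Then one of the following holds.
\begin{enumerate}
\item[(1)]
One has $m \ge \lfloor (\rho+2)^2/4 \rfloor$,
and $f$ is of type CI if equality holds.
\item[(2)]
One has $f = C \Psi_N$, where $q$ divides $N$,
and $C$ is a cyclotomic polynomial with non-negative coefficients
such that $\deg C < \min \{ C(1), N \}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f_n \ge n+1$ for all $0 \le n \le \rho/2$,
then $f$ is coefficientwise at least
$\Psi_{\lfloor \rho/2 \rfloor+1} \Psi_{\lceil \rho/2 \rceil+1}$,
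and (1) holds.
Otherwise let $s \le \rho/2$ be the least index with $f_s \le s$.
Since $x\mac{i} = x$ for $x \le i$,
the coefficients of $f$ are non-increasing from degree $s$ on.
By symmetry they are non-decreasing up to degree $\rho-s$.
As $f_{s-1} \ge s$, we get $f_n = s$ for $s-1 \le n \le \rho-s+1$.
Therefore
\begin{align} \label{eq:two_ends}
 (1-t) f = C(t) - t^{\rho+1} C(t^{-1}),
 \qquad
 C = \sum_{n=0}^{s-1} \delta_n t^n.
\end{align}
Here $C$ has non-negative coefficients and $C(1) = s$.
Its degree $\kappa$ satisfies $\kappa < s \le m/q \le q$.

Write $\rho+1 = jq + \nu$ with $0 \le \nu < q$.
Since $1-t^q$ divides \eqref{eq:two_ends},
the sequence $C_0, \ldots, C_{q-1}$ is invariant
under $n \mapsto \nu - n$ modulo $q$.
In particular $C_\nu = C_0 = 1$, so $\nu \le \kappa$.

Assume for contradiction that $\nu < \kappa$, and put $\alpha = q+\nu-\kappa$.
The invariance shows that $\alpha \le \kappa$
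and that $C_n = 0$ for $\nu < n < \alpha$.
Hence $f_\nu = f_{\alpha-1} \ge \alpha$ by the minimality of $s$.
We also have $q+\nu \le 2\kappa < \rho+1$, so $j \ge 2$ and $f_{\nu+q} = s$.
Thus
\begin{align}
 m/q \ge f_\nu + f_{\nu+q} \ge \alpha + s > q,
\end{align}
a contradiction.
So $\nu = \kappa$, the polynomial $C$ is palindromic,
and \eqref{eq:two_ends} gives $f = C \Psi_{jq}$.
Finally, $C$ is cyclotomic because it is a monic factor of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:few}]
A cyclotomic polynomial $C$ with $\deg C < C(1)$
equals $\Psi_{C(1)}$ if $C(1)$ is $1$ or a prime.
By \eqref{eq:deg}, this settles the case $\Omega(m) \le 1$.

Let $m = pq$ with primes $p \le q$.
Since $\deg \Phi_{q^i} \ge q(q-1)$ for $i \ge 2$,
the bound \eqref{eq:deg} implies that $\Phi_q$ divides $f$.
(If $p=q$, apply the bound to both factors of the form $\Phi_{q^i}$.)
We also have $\rho \ge p+q-2$,
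and hence $\lfloor (\rho+2)^2/4 \rfloor \ge pq$.
So $f$ is of type CI in case (1) of Lemma \ref{lm:plateau}.
In case (2), the number $C(1)$ divides $p$, and $f$ is again of type CI.

Now let $m = pqr$ with $q > p^2$ and $r > 4pq$.
By \eqref{eq:deg}, the polynomial $\Phi_r$ divides $f$.
Apply Lemma \ref{lm:plateau} with the prime $r$.
Case (1) is impossible, since
$\lfloor (\rho+2)^2/4 \rfloor \ge r^2/4 > m$.
So $f = C \Psi_N$, where $C(1)$ divides $pq$,
and we may assume $C(1) = pq$.
Then $\kappa := \deg C$ satisfies $p+q-2 \le \kappa < pq$.
In particular $\Phi_q$ divides $C$,
so the coefficients of $C$ in each residue class modulo $q$ sum to $p$.

Let $h \le p$ be the largest coefficient of $C$.
Since $C$ is palindromic, we can choose $n \ge \kappa/2$ with $C_n = h$.
Then $n \ge 2$ and $\delta_n = h \le n+1$.
Lemma \ref{lm:macaulay} (2) gives
$\sum_{k=0}^n (h - C_k) \le \binom{h}{2}$,
and by symmetry
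\begin{align} \label{eq:deficit}
 \sum_{k=0}^\kappa (h - C_k) \le h(h-1) < q.
\end{align}
Hence there is a residue class modulo $q$
in which $C_k = h$ for all $0 \le k \le \kappa$.
It follows that $h$ divides $p$.
If $h = 1$, then $C = \Psi_{\kappa+1}$ by \eqref{eq:deficit}.
If $h = p$, then \eqref{eq:deficit} gives $\kappa \le p+q-2$,
so $C = \Psi_p \Psi_q$.
In either case $f$ is of type CI.
\end{proof}

\section{Proof of Corollary \ref{cr:count}}

By Landau's theorem \cite[Theorem 437]{HW},
the number of $m \le x$ with $\Omega(m) = r$ is asymptotic to
\begin{align} \label{eq:Landau}
 \frac{x (\log \log x)^{r-1}}{(r-1)! \, \log x}.
\end{align}
Write such an integer as $p_1 \cdots p_r$ with primes $p_1 \le \cdots \le p_r$,
and call it \emph{separated} if $p_{i+1} > p_i^4$ for all $i<r$.

\begin{lemma} \label{lm:separated}
For fixed $r \ge 2$, the number of $m \le x$ with $\Omega(m) = r$
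that are not separated is $O \bigl( x (\log \log x)^{r-2}/\log x \bigr)$.
\end{lemma}

\begin{proof}
We may restrict to $m > \sqrt{x}$, so that $p_r \ge x^{1/(2r)}$.
Given $p_1, \ldots, p_{r-1}$, Chebyshev's bound leaves
$O \bigl( x/(p_1 \cdots p_{r-1} \log x) \bigr)$ choices of $p_r$.
If $m$ is not separated, then either $p_i \le p_{i+1} \le p_i^4$
for some $i \le r-2$, or $x^{1/(8r)} \le p_{r-1} \le x$.
By Mertens' estimate,
the sum of the reciprocals of the constrained prime is $O(1)$.
Each of the other $r-2$ primes contributes a factor $O(\log \log x)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:count}]
A separated integer is not realizable if $r = 3$, by Theorem \ref{th:few},
and is realizable if $r = 4$, by Theorem \ref{th:four}.
No integer with $r \le 2$ is realizable.
By Theorem \ref{th:main}, only $O(x/\log x)$ integers $m \le x$
with $\Omega(m) \ge 5$ are not realizable.
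Both assertions now follow from \eqref{eq:Landau} and Lemma \ref{lm:separated}.
\end{proof}

\begin{thebibliography}{CGM}

\bibitem[BD]{BD}
A.~Borz\`i and A.~D'Al\`i,
\emph{Graded algebras with cyclotomic Hilbert series},
J. Pure Appl. Algebra \textbf{225} (2021).

\bibitem[BH]{BH}
W.~Bruns and J.~Herzog,
\emph{Cohen--Macaulay rings},
revised edition, Cambridge University Press, 1998.

\bibitem[CGM]{CGM}
E.-A.~Ciolan, P.~A.~Garc\'ia-S\'anchez and P.~Moree,
\emph{Cyclotomic numerical semigroups},
SIAM J. Discrete Math. \textbf{30} (2016); arXiv:1409.5614.

\bibitem[HU]{HU}
A.~Higashitani and K.~Ueyama,
\emph{On the $h$-polynomials of cyclotomic standard graded commutative algebras},
Theorem 1.3, as quoted in \cite[Section 1]{HY}.

\bibitem[HW]{HW}
G.~H.~Hardy and E.~M.~Wright,
\emph{An introduction to the theory of numbers},
sixth edition, Oxford University Press, 2008.

\bibitem[HY]{HY}
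A.~Higashitani and T.~Yanagida,
\emph{On the $h$-polynomials of cyclotomic standard graded Cohen--Macaulay rings},
arXiv:2611.16362.

\end{thebibliography}

\end{document}
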